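# A short self-contained proof of the central limit theorems for the wave equation with Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balan and Zheng proved spatial ergodicity, a Wasserstein central limit theorem and a functional central limit theorem for the nonlinear wave equation driven by Lévy white noise. We derive their whole theorem from one Riemann-sum lemma and one inequality, both proved here. The proof uses no Malliavin calculus and quotes no normal approximation theorem. It also needs fewer moments of the noise: three instead of four for the rate $R^{-1/2}$, and two instead of four for the functional limit.

## 1. Introduction

Let $\nu$ be a measure on $\mathbb R_0=\mathbb R\setminus\{0\}$, put $m_p=\int|z|^p\,\nu(dz)$, and assume $0<m_2<\infty$. Let $N$ be a Poisson random measure on $\mathbb R_+\times\mathbb R\times\mathbb R_0$ with intensity $dr\,dy\,\nu(dz)$, and let $\widehat N$ be its compensated version. The Lévy white noise is $L(dr,dy)=\int_{\mathbb R_0}z\,\widehat N(dr,dy,dz)$.

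Let $\sigma$ be Lipschitz with $\sigma(1)\ne0$, and put $G_t(x)=\frac12\mathbf 1_{\{|x|<t\}}$, so that $G_t=0$ for $t\le 0$. The mild solution of
$$(\partial_t^2-\partial_x^2)u=\sigma(u)\dot L,\qquad u(0,\cdot)=1,\qquad \partial_tu(0,\cdot)=0$$
is the predictable field satisfying
$$u(t,x)=1+\int_0^t\!\!\int_{\mathbb R}G_{t-r}(x-y)\,\sigma(u(r,y))\,L(dr,dy).\tag{1}$$
Put
$$F_R(t)=\int_{-R}^R(u(t,x)-1)\,dx,\qquad \sigma_R^2(t)=\mathbb E F_R(t)^2 .$$
We write $Z$ for a standard normal variable, and $d_W(\xi,\eta)=\sup_h|\mathbb Eh(\xi)-\mathbb Eh(\eta)|$, the supremum being over $1$-Lipschitz $h$.

**Theorem.** *Assume $0<m_2<\infty$ and $\sigma(1)\neq0$.*

**(i)** *For each $t\ge0$, the process $u(t,\cdot)$ is strictly stationary and ergodic, and $F_R(t)/R\to0$ in $L^2$ and almost surely as $R\to\infty$.*

**(ii)** *For $s,t\ge0$,*
$$\lim_{R\to\infty}\frac1R\,\mathbb E[F_R(t)F_R(s)]=2\int_{\mathbb R}\operatorname{Cov}(u(t,x),u(s,0))\,dx=:K(t,s)<\infty .$$
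*For $t>0$ we have $\sigma_R^2(t)>0$ for all $R>0$, and $\sigma_R^2(t)\asymp R$ as $R\to\infty$.*

**(iii)** *If $m_p<\infty$ for some $p\in(2,3]$, then for each $t>0$ there is a constant $C_t$ such that*
$$d_W\big(F_R(t)/\sigma_R(t),\,Z\big)\le C_t\,R^{1-p/2}\qquad\text{for all }R>0 .$$

**(iv)** *The processes $F_R/\sqrt R$ have continuous modifications. These converge in law in $C([0,\infty))$ to a centered continuous Gaussian process $\mathcal G$ with covariance $K$.*

### Previous results

Limit theorems of this kind began with Huang, Nualart and Viitasaari [10]. The wave equation with Gaussian noise was treated in [9], and the Lévy case with $\sigma(u)=u$ in [4].

Balan and Zheng [5, Theorem 1.2] proved (i) and (ii). Under $m_4<\infty$ they proved (iv), and (iii) with rate $R^{-1/2}$. Since $m_3^2\le m_2m_4$, the theorem above contains theirs. Their proof establishes Malliavin differentiability of $u$ on Poisson space, an integral equation and pointwise moment bounds for the derivative, and a Malliavin–Stein bound, whose terms are then estimated.

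The simplest earlier approach that we know is due to Li and Milesis [14]. They observed that finite propagation speed makes $u(t,\cdot)$ a process with finite range of dependence. They deduced the variance asymptotics and the rate $R^{1-p/2}$ in Kolmogorov distance, also for general observables and with a drift. Their argument imports three results:

- the Berry–Esseen theorem of Chen and Shao [7], which rests on a concentration inequality for locally dependent sums;
- the past light-cone property, from Jiménez [12];
- stationarity, from [8] and [5].

Their results do not include the Wasserstein bound or the functional limit theorem. A blocking heuristic based on locality, without a rate, appears in the introduction of [3].

### What is new

We keep the finite-range observation of [14] and dispense with all three imported results.

- Lemma 1 gives stationarity and finite range together, by one induction.
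- Proposition 3 is a Lindeberg-type inequality for the spatial integral itself. Its proof needs no blocking and no concentration inequality. It yields both (iii) and the finite-dimensional convergence in (iv).

This gives a complete proof of all four parts. To our knowledge, for general $\sigma$, the Wasserstein bound under $m_p<\infty$ with $p\le 3$ and the functional limit under $m_2<\infty$ alone are new. Section 5 also recovers the asymptotic independence theorem of [5] and proves the process-level version left open there.

The underlying techniques are classical. Lemma 2 is a version of Stein's estimate [15] with crude constants. Proposition 3 adapts the nested-neighbourhood argument of Stein [15] and Barbour, Karoński and Ruciński [6]; see also Erickson [11]. Passing stationarity through the Picard iterates follows Dalang [8], and proving tightness from increment moments follows [10, 9, 4].

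### What is quoted

About the equation we use only its standard construction [1, Theorem 1.1], [2, Theorem 9], which is also the starting point of [5].

**(A)** Itô integrals of square-integrable predictable fields are centered, and
$$\mathbb E\Big[\int H\,dL\int H'\,dL\Big]=m_2\,\mathbb E\iint HH'\,dr\,dy .$$

**(B)** Let $u_0=1$, and let $u_{n+1}$ be the right side of (1) with $u_n$ in place of $u$. The fields $u_n$ and $u$ are predictable and $L^2$-continuous, and $u_n(t,x)\to u(t,x)$ in $L^2$. If $p\ge2$ and $m_p<\infty$, then $\mathbb E|u(t,x)|^p<\infty$.

Everything else is textbook probability: the strong law for i.i.d. variables, the Cramér–Wold device, and Kolmogorov's criterion for continuity and tightness.

## 2. The solution is a local function of the noise

Let $N_{t,x}$ be the restriction of $N$ to $[0,t]\times[x-t,x+t]\times\mathbb R_0$, translated by $-x$ in space. Its law does not depend on $x$.

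**Lemma 1.** *For each $t\ge0$ there is a measurable function $\Phi_t$ such that, for every $x$, we have $u(t,x)=\Phi_t(N_{t,x})$ almost surely.*

*Proof.* Call a family $(\xi_x)_{x\in\mathbb R}$ *$t$-local* if there is one measurable $\Phi$ with $\xi_x=\Phi(N_{t,x})$ a.s. for every $x$. Sums, products and Borel functions of $t$-local families are $t$-local.

So are $L^2$ limits. Indeed, if $\Phi^k(N_{t,x})\to\xi_x$ in $L^2$ for each $x$, then $(\Phi^k)$ is Cauchy in $L^2$ of the common law of the $N_{t,x}$, and its limit works for every $x$.

By (B), it therefore suffices to show that $u_n(t,\cdot)$ is $t$-local for all $n$ and $t$. This is clear for $n=0$. Assume it for $n$, and fix $t$. For $\delta>0$, consider the squares $Q=(r,r+\delta]\times(y,y+\delta]$, with $(r,y)\in\delta\mathbb Z^2$, that lie in the closed triangle
$$\{(r',y'):r'\ge0,\ |y'|+r'\le t\}.$$
They fill the triangle up to an area $O(\delta)$, and $\sigma(u_n)$ is bounded and uniformly continuous in $L^2$ on compact sets. Hence, by (A),
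$$u_{n+1}(t,x)=1+\lim_{\delta\to0}\ \frac12\sum_Q\sigma\big(u_n(r,x+y)\big)\,L\big(Q+(0,x)\big)\quad\text{in }L^2 .$$

Since $|y|+r\le t$, the measure $N_{r,x+y}$ is obtained from $N_{t,x}$ by a restriction and a translation that do not depend on $x$. So the first factor of each term is $t$-local. The second factor is the compensated integral of $z\mathbf 1_Q$ against $N_{t,x}$, which is also $t$-local. Hence so is $u_{n+1}(t,\cdot)$. ∎

Let $\ell>0$. Call a process $(X(x))_{x\in\mathbb R}$ *admissible with range $\ell$* if:

- it is jointly measurable, centered, strictly stationary and $L^2$-continuous;
- the families $(X(a))_{a\in A}$ and $(X(b))_{b\in B}$ are independent whenever $|a-b|>\ell$ for all $a\in A$ and $b\in B$.

The integrals of $X$ and $|X|$ over a bounded interval are $L^2$ limits of Riemann sums with nodes inside that interval. They therefore inherit these stationarity and independence properties.

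The law of $N$ is invariant under spatial translations, and its restrictions to disjoint sets are independent. So Lemma 1 shows that, for $T>0$, times $t_1,\dots,t_k\le T$ and real $c_1,\dots,c_k$,
$$X(x)=\sum_{j=1}^kc_j\,(u(t_j,x)-1)\quad\text{is admissible with range }2T.\tag{2}$$

## 3. An inequality for processes of finite range

**Lemma 2.** *Let $h\in C^1(\mathbb R)$ with $|h'|\le1$. There is $f\in C^2(\mathbb R)$ with*
$$f'(w)-wf(w)=h(w)-\mathbb Eh(Z),\qquad |f|\le2,\quad|f'|\le4,\quad|f''|\le6 .$$
*In particular,*
$$|f'(a)-f'(b)|\le8\min(1,|a-b|).\tag{3}$$

*Proof.* Put $k=h-\mathbb Eh(Z)$. The equation is solved by
$$f(w)=-e^{w^2/2}\int_w^\infty k(v)e^{-v^2/2}\,dv=-\int_0^\infty k(w+y)\,e^{-wy-y^2/2}\,dy .$$
Since $\mathbb Ek(Z)=0$, replacing $h(w)$ by $h(-w)$ replaces $f(w)$ by $-f(-w)$. So it suffices to prove the bounds for $w\ge0$. For such $w$,
$$\int_0^\infty(w+y)\,e^{-wy-y^2/2}\,dy=1,\qquad\int_0^\infty e^{-wy-y^2/2}\,dy\le\sqrt{\pi/2}.\tag{4}$$
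As $|k(v)|\le|v|+\mathbb E|Z|=|v|+\sqrt{2/\pi}$, this gives $|f|\le2$.

Thus $f'=wf+k$ grows at most linearly, and $f''-wf'=f+h'$. Multiplying the last equation by $e^{-w^2/2}$ and integrating from $w$ to $\infty$ gives
$$f'(w)=-\int_0^\infty(f+h')(w+y)\,e^{-wy-y^2/2}\,dy .$$
Since $|f+h'|\le3$, (4) yields $|f'|\le3\sqrt{\pi/2}<4$ and $|wf'|\le3$. Hence $|f''|\le6$. ∎

**Proposition 3.** *Let $X$ be admissible with range $\ell$. Suppose that $S=\int_{-R}^RX(x)\,dx$ has standard deviation $s>0$, and put $Y=|X(0)|+\int_{-2\ell}^{2\ell}|X(y)|\,dy$. Then*
$$d_W(S/s,\,Z)\le\frac{8R}{s^2}\;\mathbb E\big[Y^2\min(1,Y/s)\big].\tag{5}$$

*Proof.* Let $I=[-R,R]$ and $W=S/s$. By mollification it suffices to consider $h$ as in Lemma 2. With the corresponding $f$, and because $\mathbb EW^2=1$,
$$\mathbb Eh(Z)-\mathbb Eh(W)=\mathbb E[Wf(W)-f'(W)]=\frac1s\int_I\Delta(x)\,dx,\tag{6}$$
where
$$\Delta(x)=\mathbb E[X(x)f(W)]-\mathbb E[X(x)W]\;\mathbb Ef'(W).$$

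Fix $x\in I$ and put
$$U=\frac1s\int_{I\cap[x-\ell,\,x+\ell]}X(y)\,dy,\qquad V=\frac1s\int_{I\cap[x-2\ell,\,x+2\ell]}X(y)\,dy .$$
The variable $X(x)$ is centered and independent of $W-U$. Hence $\mathbb E[X(x)W]=\mathbb E[X(x)U]$, and
$$\mathbb E[X(x)f(W)]=\mathbb E\big[X(x)\big(f(W)-f(W-U)\big)\big]=\int_0^1\mathbb E\big[X(x)U\,f'(W-\theta U)\big]\,d\theta .$$
Moreover, $X(x)U$ is independent of $W-V$. Therefore
$$\Delta(x)=\int_0^1\mathbb E\Big[X(x)U\,\big(f'(W-\theta U)-f'(W-V)\big)\Big]d\theta+\mathbb E[X(x)U]\;\mathbb E\big[f'(W-V)-f'(W)\big].$$

Let $Y_x=|X(x)|+\int_{x-2\ell}^{x+2\ell}|X(y)|\,dy$, which has the law of $Y$. The inequality $ab\le(a+b)^2/4$ gives $|X(x)U|\le Y_x^2/(4s)$. Also $|V-\theta U|\le Y_x/s$ for $0\le\theta\le1$. So by (3),
$$|\Delta(x)|\le\frac2s\,\mathbb E\big[Y^2\min(1,Y/s)\big]+\frac2s\,\mathbb E[Y^2]\;\mathbb E\min(1,Y/s).$$
The second term is at most the first, because two nondecreasing functions of $Y$ have nonnegative covariance. Inserting this bound into (6) gives (5). ∎

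By Minkowski's inequality, for every $p\ge1$,
$$\|Y\|_p\le(1+4\ell)\,\|X(0)\|_p.\tag{7}$$

## 4. Proof of the theorem

**Part (ii).** By Lemma 1, $g(r)=\mathbb E\,\sigma(u(r,y))^2$ does not depend on $y$. It is continuous by (B), and $g(0)=\sigma(1)^2>0$. By (A), $\operatorname{Cov}(u(t,x),u(s,y))=\rho_{t,s}(x-y)$, where
$$\rho_{t,s}(x)=m_2\int_0^\infty g(r)\,(G_{t-r}*G_{s-r})(x)\,dr\ \ge0 .\tag{8}$$
Hence, as $R\uparrow\infty$,
$$\frac1R\,\mathbb E[F_R(t)F_R(s)]=\int_{\mathbb R}\Big(2-\frac{|x|}R\Big)_+\rho_{t,s}(x)\,dx\ \ \uparrow\ \ 2\int_{\mathbb R}\rho_{t,s}(x)\,dx=K(t,s).\tag{9}$$
Since $\int G_a(x)\,dx=a_+$,
$$K(t,s)=2m_2\int_0^{t\wedge s}(t-r)(s-r)\,g(r)\,dr<\infty .$$

Let $t>0$. We have $(G_a*G_a)(x)=\frac14(2a-|x|)_+$, and $g>0$ near $0$. So $\rho_{t,t}(x)>0$ for $|x|<2t$. By (9), $\sigma_R^2(t)>0$ for all $R>0$, and
$$\sigma_1^2(t)\,R\le\sigma_R^2(t)\le K(t,t)\,R\qquad(R\ge1).\tag{10}$$

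**Part (i).** The case $t=0$ is trivial, so let $t>0$. By (2), $X=u(t,\cdot)-1$ is admissible with range $\ell=2t$; in particular it is stationary. Every cylinder event of $X$ is independent of its sufficiently distant translates. Approximating an invariant event $A$ by cylinder events gives $\mathbb P(A)=\mathbb P(A)^2$. This is ergodicity.

Convergence of $F_R(t)/R$ to $0$ in $L^2$ follows from (10).

For almost sure convergence, note that the centered variables $\int_{k\ell}^{(k+1)\ell}X$ are i.i.d. along even $k$, and also along odd $k$. The strong law gives $\int_0^{n\ell}X=o(n)$ a.s. The variables $\int_{n\ell}^{(n+1)\ell}|X|$ are identically distributed and integrable, so they are $o(n)$ a.s. by the Borel–Cantelli lemma. Thus $\int_0^RX=o(R)$ a.s., and the same argument applies to $\int_{-R}^0X$.

**Part (iii).** Apply (5) to $X=u(t,\cdot)-1$ with $\ell=2t$. Using $\min(1,y)\le y^{p-2}$ and (7), we get
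$$d_W\Big(\frac{F_R(t)}{\sigma_R(t)},Z\Big)\le\frac{8R\,(1+8t)^p\;\mathbb E|u(t,0)-1|^p}{\sigma_R^p(t)} .$$
The moment is finite by (B). For $R\ge1$ the claim follows from (10). For $R<1$ it follows because two variables with second moment $1$ are at distance at most $2$.

**Part (iv).** *Finite-dimensional distributions.* Take $X$ as in (2), and put $S_R=\int_{-R}^RX=\sum_jc_jF_R(t_j)$. By (ii), its variance $s_R^2$ satisfies
$$s_R^2/R\to\tau^2:=\sum_{i,j}c_ic_jK(t_i,t_j).$$
If $\tau=0$, then $S_R/\sqrt R\to0$ in $L^2$. If $\tau>0$, then $R/s_R^2\to\tau^{-2}$ and $s_R\to\infty$. Since $\mathbb EY^2<\infty$ by (7), the right side of (5) tends to $0$ by dominated convergence.

In both cases $S_R/\sqrt R$ converges in law to $\tau Z$. By the Cramér–Wold device, the finite-dimensional distributions of $F_R/\sqrt R$ converge to the centered Gaussian ones with covariance $K$.

*Tightness.* Let $0\le s\le t\le T$ and $D_r=G_{t-r}-G_{s-r}$. Then $D_r\ge0$ and $\int D_r(x)\,dx\le t-s$. By (8), the process $u(t,\cdot)-u(s,\cdot)$ has covariance function $m_2\int_0^Tg(r)\,(D_r*D_r)\,dr$. So, as in (9), for every $R>0$,
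$$\frac1R\,\mathbb E|F_R(t)-F_R(s)|^2\le2m_2\,(t-s)^2\int_0^Tg(r)\,dr .$$
Also $F_R(0)=0$. Since the exponent of $t-s$ exceeds $1$, Kolmogorov's criterion [13, Theorem 3.23 and Corollary 16.9] applies. The processes $F_R/\sqrt R$ have continuous modifications whose laws are tight in $C([0,T])$ for every $T$, hence in $C([0,\infty))$. Together with the finite-dimensional convergence, this proves (iv). ∎

## 5. Complement: asymptotic independence

The following corollary is not needed above. It contains [5, Theorem 1.5], which assumes $m_4<\infty$. Part (b) gives the process-level statement left open in [5, Remark 1.6(iv)].

**Corollary.**

**(a)** *Assume $m_p<\infty$ for some $p\in(2,3]$. Let $t>0$ and $\mathbf u=(u(t_j,x_j))_{j\le d}$, and take $Z$ independent of $\mathbf u$. Then*
$$d_W\big((F_R(t)/\sigma_R(t),\mathbf u),\,(Z,\mathbf u)\big)\le C\,R^{1-p/2},$$
*where $C$ does not depend on $R$ or on $x_1,\dots,x_d$.*

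**(b)** *Assume only $0<m_2<\infty$. For every bounded continuous $H$ on $C([0,\infty))$ and every integrable $\eta$ that is measurable with respect to $N$,*
$$\mathbb E\big[\eta\,H(F_R/\sqrt R)\big]\to\mathbb E\eta\;\mathbb EH(\mathcal G).$$

*Proof.* (a) The distance is at most $2$, so assume $R\ge1$. Let $W=F_R(t)/\sigma_R(t)$. Obtain $W'$ from $W$ by deleting the intervals $\{x:|x-x_j|\le t+t_j\}$ from the domain of integration. By Lemma 1, $W'$ is independent of $\mathbf u$. By (10), $\varepsilon:=\mathbb E|W-W'|\le CR^{-1/2}$. The distance in question is therefore at most
$$\varepsilon+d_W(W',Z)\le2\varepsilon+d_W(W,Z),$$
and (iii) applies.

(b) By linearity and density in $L^1$, it suffices to take $\eta=\mathbf 1_A$, where $\mathbb P(A)>0$ and $A$ is determined by the noise in a strip $\mathbb R_+\times[-a,a]$. Fix $T$ and delete $[-a-T,a+T]$ from the domain of integration. This changes each $F_R(t)/\sqrt R$, $t\le T$, by $o(1)$ in $L^2$. By Lemma 1, it also makes these variables jointly independent of $A$.

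So the finite-dimensional limits under $\mathbb P(\cdot\mid A)$ are those of $\mathcal G$. Tightness persists because $\mathbb P(\cdot\mid A)\le\mathbb P(\cdot)/\mathbb P(A)$. Hence $F_R/\sqrt R$ converges in law to $\mathcal G$ under $\mathbb P(\cdot\mid A)$, which is the claim. ∎
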